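\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hs}{{\mathcal H}}

\begin{document}

\title[The Keller--Segel equation in an anisotropic trap]{Uniqueness and nondegeneracy of steady states of the Keller--Segel equation in an anisotropic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady states of the planar Keller--Segel equation with a confining potential $V$. They are the densities $\rho=e^{w-V}$, where
\[
-\Delta w=e^{w-V}\quad\text{in }\R^2,\qquad \int_{\R^2}e^{w-V}\,dx=M .
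\]
For $V=\frac12|x|^2$ uniqueness is classical and follows from radial symmetry. For non-radial traps it appears to have been open outside perturbative regimes. We prove that for every positive definite quadratic form $V$ and every mass $0<M<8\pi$ there is exactly one steady state. It is nondegenerate, and it attracts all free energy solutions of the same mass. Uniqueness and nondegeneracy hold for a larger class of even submodular potentials, including sums of two even strictly convex functions of one variable with polynomial growth. The proof combines a Poho\v{z}aev identity, the FKG inequality and a nodal domain argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Keller--Segel equation in a confining potential,
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho+\operatorname{div}\big(\rho\,\nabla(V-\G\rho)\big)\quad\text{in }\R^2,
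\qquad \G\rho(x):=-\frac1{2\pi}\int_{\R^2}\log|x-y|\,\rho(y)\,dy .
\end{equation}
A steady state of mass $M>0$ is a bounded density for which the flux in \eqref{KS} vanishes. It has the form $\rho=e^{w-V}$, where $w\in C^2(\R^2)$ solves the mean field equation
\begin{equation}\label{P}
\begin{cases}
-\Delta w=e^{w-V}\quad\text{in }\R^2,\\[1mm]
\displaystyle\sup_{\R^2}w<\infty,\qquad \int_{\R^2}e^{w-V}\,dx=M .
\end{cases}
\end{equation}
We call either $w$ or $\rho$ a solution of \eqref{P}. The same equation describes self-gravitating particles in a trap and point vortices at negative temperature, see \cite{CLMP,CK}.

We begin with what is known for radial potentials. When $V=\frac12|x|^2$, equation \eqref{KS} is the classical Keller--Segel system in self-similar variables, and the critical mass is $8\pi$, see Blanchet--Dolbeault--Perthame \cite{BDP}. The steady states are radial \cite{CK,NS}, and Biler--Karch--Lauren\c{c}ot--Nadzieja \cite{BKLN} proved that there is exactly one for each $M\in(0,8\pi)$. Campos and Dolbeault \cite{CD} proved a Poincar\'e inequality and a spectral gap at this state, and Ega\~na Fern\'andez and Mischler \cite{EM} proved exponential convergence to it for weak solutions. Uniqueness results for other radial weights are due to Lin \cite{Lin2000}.

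All these uniqueness proofs pass through an ordinary differential equation, and the two other standard tools do not reach a non-radial trap. The first is convexity. The free energy
\begin{equation}\label{F}
\mathcal F(\rho):=\int_{\R^2}\rho\log\rho+\int_{\R^2}V\rho-\frac12\int_{\R^2}\rho\,\G\rho
\end{equation}
contains an attractive interaction that is neither convex nor displacement convex, and the transport argument of Calvez and Carrillo \cite{CC} is restricted in the plane to radial densities. The second is the Alexandrov--Bol inequality, which gives uniqueness up to $8\pi$ for mean field equations on bounded domains, see Suzuki \cite{Suzuki}, Bartolucci--Lin \cite{BL} and Gui--Moradifam \cite{GM}. It needs the logarithm of the weight to be subharmonic. Here that logarithm is $-V$, which has an interior maximum.

For autonomous equations in the plane, Dancer \cite{Dancer} and Damascelli--Grossi--Pacella \cite{DGP} proved uniqueness for the Lane--Emden problem in doubly symmetric domains. Very recently, Bartolucci--Cosentino--Dutta--Thizy \cite{BCDT} and Chen--Luo--Peng--Zhong--Zhou \cite{CLPZZ} extended this to convex domains. These results use the dilation invariance of the equation, which the trap destroys. To our knowledge, uniqueness for \eqref{P} in the full range $0<M<8\pi$ has remained open even for $V=\frac12(a_1x_1^2+a_2x_2^2)$ with $a_1\ne a_2$.

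We settle this question, and more generally the case of the following potentials. Let $Q:=(0,\infty)^2$ and
\[
h(x):=x\cdot\nabla V(x).
\]

\smallskip
\noindent\textbf{Assumption V.} The potential $V\in C^\infty(\R^2)$ is even in $x_1$ and in $x_2$, and
\begin{enumerate}
\item[(V1)] $V(x)\ge c|x|^{\delta}-C$ and $|\nabla V(x)|\le C(1+|x|)^{k}$ for some $c,C,\delta,k>0$;
\item[(V2)] $\partial_1\partial_2V\le0$ in $Q$;
\item[(V3)] $\partial_ih(x)>0$ whenever $x_i>0$, for $i=1,2$.
\end{enumerate}
\smallskip

Our first theorem counts the steady states.

\begin{Thm}\label{thm unique}
Suppose that Assumption V holds. Then \eqref{P} has exactly one solution $\rho_M$ if $0<M<8\pi$, and no solution if $M\ge8\pi$. Moreover,
\begin{enumerate}
\item $\rho_M$ is even in each variable and strictly decreasing in $|x_1|$ and in $|x_2|$;
\item $M\mapsto\rho_M(0)$ is a smooth increasing bijection from $(0,8\pi)$ onto $(0,\infty)$.
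\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item After a rotation and a translation, every quadratic polynomial with positive definite Hessian satisfies Assumption V. No bound on the anisotropy is needed.
\item Assumption V also holds for $V_1(x_1)+V_2(x_2)$, where the $V_i$ are smooth, even and strictly convex with polynomially bounded derivative. It holds for $(1+a_1x_1^2+a_2x_2^2)^\gamma$ with $a_i>0$ and $0<\gamma\le1$, and it is preserved under sums.
\item Our result does not cover all convex potentials. Condition (V2) is essential for the correlation inequality in Section \ref{sec lin}, and we do not know whether uniqueness holds without it.
\end{enumerate}
\end{Rem}

The second theorem is a nondegeneracy statement. Let $\Hs$ be the space of $\phi\in H^1_{loc}(\R^2)$ with $\nabla\phi\in L^2(\R^2)$. For a positive, rapidly decaying function $\rho$, set
\begin{equation}\label{nu}
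\nu(\rho):=\inf\left\{\frac{\int_{\R^2}|\nabla\phi|^2}{\int_{\R^2}\rho\phi^2}:\ \phi\in\Hs\setminus\{0\},\ \int_{\R^2}\rho\phi=0\right\}.
\end{equation}

\begin{Thm}\label{thm nondeg}
Suppose that Assumption V holds and $0<M<8\pi$. Then $\nu(\rho_M)>1$. In particular, the linearized equation $-\Delta\phi=\rho_M\phi$ has no nontrivial solution $\phi\in\Hs$ with $\int_{\R^2}\rho_M\phi=0$.
\end{Thm}

For $V=\frac12|x|^2$ this corresponds to the Poincar\'e inequality of \cite{CD}.

Finally, uniqueness identifies the long time limit of \eqref{KS}. Define the dissipation
\[
\mathcal I(\rho):=\int_{\R^2}\big|2\nabla\sqrt\rho+\sqrt\rho\,\nabla(V-\G\rho)\big|^2 .
\]
By a \emph{free energy solution} of mass $M$ we mean a distributional solution $0\le\rho\in C([0,\infty);L^1)$ of \eqref{KS} with the following properties. For every $t$, $\int\rho(t)=M$ and $\rho(t)\big(|\log\rho(t)|+|x|^2\big)\in L^1$. For almost every $t$, $\sqrt{\rho(t)}\in H^1$. Finally,
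\begin{equation}\label{diss}
\mathcal F(\rho(t))+\int_0^t\mathcal I(\rho(s))\,ds\le\mathcal F(\rho(0))\quad\text{for all }t>0 .
\end{equation}
Solutions of this type were introduced in \cite{BDP}; we do not discuss their existence here.

\begin{Cor}\label{cor flow}
Let $V$ be a positive definite quadratic form and $0<M<8\pi$. Then every free energy solution of mass $M$ converges to $\rho_M$ weakly in $L^1(\R^2)$ as $t\to\infty$.
\end{Cor}

\begin{Rem}
We describe the proof and the origin of its ingredients.
\begin{enumerate}
\item The main point is that $\nu(\rho)$ never equals $1$. If it did, a Poho\v{z}aev identity would give $\int\rho\phi h=0$ for every minimizer $\phi$ of \eqref{nu}. Dilations were used to prove nondegeneracy in \cite{Lin1994,DGP}, where they produce a boundary term. Here they produce a bulk term, and in the absence of radial symmetry the nodal line of $\phi$ is unrelated to the level sets of $h$.
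\item We overcome this by showing that $\rho$ is totally positive in $Q$, and deduce that some minimizer is positively correlated with every function that increases in both variables. The tools are the FKG inequality \cite{FKG} in the form of Karlin and Rinott \cite{KR}, and the theorem of Karlin and McGregor \cite{KM}. That FKG inequalities link the first excited state to monotone functions is an idea of Simon \cite{Simon}.
\item Continuation then gives a curve of solutions from $M=0$ to $M=8\pi$. To see that there are no others, we show that a solution is determined by its value at the origin. This step adapts a theorem of Damascelli, Grossi and Pacella \cite{DGP} to the whole plane.
\end{enumerate}
\end{Rem}

The paper is organized as follows. Section \ref{sec sym} contains the symmetry of solutions, a maximum principle and a compactness result. In Section \ref{sec lin} we study the linearized problem. Theorems \ref{thm unique} and \ref{thm nondeg} are proved in Section \ref{sec uniq}, and Corollary \ref{cor flow} in Section \ref{sec flow}. The Appendix collects some standard estimates and the facts on total positivity that we use.

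\smallskip
\noindent\textbf{Notations.}
\begin{enumerate}
\item Integrals without a domain are over $\R^2$, and $Q_R:=(0,R)^2$.
\item $X$ is the Banach space of $f\in C(\R^2)$ with $\|f\|_X:=\sup(1+|x|)^5|f(x)|<\infty$.
\item A function on a subset of $\overline Q$ is \emph{nondecreasing} if it is nondecreasing in each variable.
\item $x\vee y$ and $x\wedge y$ denote the coordinatewise maximum and minimum.
\end{enumerate}

\section{Symmetry and a priori estimates}\label{sec sym}

Assumption V is in force in Sections \ref{sec sym}--\ref{sec uniq}. Since $V(x)=V(0)+\int_0^1h(tx)\,t^{-1}dt$, condition (V3) gives
\begin{equation}\label{Vmon}
\partial_iV(x)=\int_0^1(\partial_ih)(tx)\,dt>0\quad\text{whenever }x_i>0 .
\end{equation}
In particular $h>0$ away from the origin.

\begin{Lem}\label{lem basic}
Let $w$ solve \eqref{P} and $\rho=e^{w-V}$. Then $w$ is smooth, $w-\G\rho$ is constant, $\nabla w$ and $D^2w$ are bounded, and $\rho,\nabla\rho$ decay faster than any power of $|x|$. Moreover,
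\begin{equation}\label{virial}
\int\rho h=\frac{M(8\pi-M)}{4\pi},
\end{equation}
and hence $M<8\pi$.
\end{Lem}

\begin{proof}
We have $\rho\le Ce^{-V}$. By Lemma \ref{lem potential}, the harmonic function $w-\G\rho$ is bounded above by $C\log(2+|x|)$, so it is constant. Thus $\nabla w$ is bounded, and $\nabla\rho=\rho\nabla(w-V)$ decays rapidly by (V1). Since $\partial_iw=\G(\partial_i\rho)$, also $D^2w$ is bounded. Symmetrizing in $x$ and $y$,
\[
\int\rho\,x\cdot\nabla w=-\frac1{2\pi}\iint\frac{x\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy=-\frac{M^2}{4\pi}.
\]
Therefore $-2M=\int x\cdot\nabla\rho=-\frac{M^2}{4\pi}-\int\rho h$, which is \eqref{virial}.
\end{proof}

The next result is obtained by the method of moving planes \cite{GNN,ChenLi}.

\begin{Prop}\label{prop sym}
Every solution $w$ of \eqref{P} is even in each variable, and $\partial_iw<0$, $\partial_i\rho<0$ whenever $x_i>0$.
\end{Prop}

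\begin{proof}
For $\lambda\ge0$ let $\Sigma_\lambda=\{x_1>\lambda\}$, $x^\lambda=(2\lambda-x_1,x_2)$ and $z_\lambda(x)=w(x)-w(x^\lambda)$. By Lemma \ref{lem potential}, $z_\lambda\to0$ at infinity. By \eqref{Vmon}, $V(x^\lambda)\le V(x)$ in $\Sigma_\lambda$, so
\begin{equation}\label{zl}
-\Delta z_\lambda\le\rho\,(1-e^{-z_\lambda})\le\rho z_\lambda\quad\text{in }\Sigma_\lambda ,
\end{equation}
and the first inequality is strict if $\lambda>0$. We test \eqref{zl} with the compactly supported function $(z_\lambda-\varepsilon)^+$, use Hardy's inequality in the half-plane and let $\varepsilon\to0$. This gives
\[
\frac14\int_{\Sigma_\lambda}\frac{(z_\lambda^+)^2}{(x_1-\lambda)^2}\le\int_{\Sigma_\lambda}\rho\,(z_\lambda^+)^2<\infty .
\]
Hence $z_\lambda\le0$ in $\Sigma_\lambda$ as soon as $z_\lambda\le0$ on
\[
K_\lambda:=\{x\in\Sigma_\lambda:\ 8(x_1-\lambda)^2\rho(x)\ge1\}.
\]
This set is empty for large $\lambda$. Let $\lambda_0\ge0$ be the smallest number such that $z_\lambda\le0$ in $\Sigma_\lambda$ for all $\lambda\ge\lambda_0$.

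If $\lambda>0$ and $\lambda\ge\lambda_0$, then $\Delta z_\lambda>0$ by \eqref{zl}. So $z_\lambda<0$ in $\Sigma_\lambda$, and Hopf's lemma gives $\partial_1w<0$ on $\{x_1=\lambda\}$. Suppose that $\lambda_0>0$. For $\lambda$ close to $\lambda_0$ the sets $K_\lambda$ lie in one compact subset of $\Sigma_{\lambda_0}$, so $z_\lambda<0$ on $K_\lambda$. This contradicts the choice of $\lambda_0$. Thus $\lambda_0=0$.

Applying the same argument to $w(-x_1,x_2)$, we find that $w$ is even in $x_1$. The variable $x_2$ is treated in the same way, and the claim for $\rho$ follows from \eqref{Vmon}.
\end{proof}

Monotonicity implies a maximum principle in each coordinate half-plane. We need it for functions of logarithmic growth.

\begin{Lem}\label{lem mp}
Let $\rho$ solve \eqref{P}, and let $D$ be an open set contained in one of the four half-planes $\{\pm x_i>0\}$. Suppose that $z\in C^2(D)\cap C(\overline D)$ satisfies
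\[
-\Delta z\le\rho z\ \text{ and }\ 0<z\le C\log(2+|x|)\quad\text{in }D,\qquad z=0\quad\text{on }\partial D .
\]
Then $D$ is empty.
\end{Lem}

\begin{proof}
We may assume that $D\subset\Sigma:=\{x_1>0\}$. Let $G>0$ be the Green function of $\Sigma$ and
\[
\bar z(x):=\int_DG(x,y)\rho(y)z(y)\,dy\ge0 .
\]
The function $z-\bar z$ is subharmonic in $D$ and nonpositive on $\partial D$. The function $\operatorname{Re}(1+x_1+ix_2)^{1/2}$ is positive and harmonic in $\Sigma$, and grows like $|x|^{1/2}$. Comparing $z-\bar z$ with small multiples of it, we get $z\le\bar z$ in $D$.

Set $\zeta:=-\partial_1w$ and $f:=-\partial_1\rho=\rho(\zeta+\partial_1V)$. Then $f$ is odd in $x_1$ and positive in $\Sigma$, and $\zeta=\G f=\int_\Sigma G(\cdot,y)f(y)\,dy$ in $\Sigma$. By Fubini's theorem,
\[
\int_D\rho z\,(\zeta+\partial_1V)=\int_Dfz\le\int_\Sigma f\bar z=\int_D\rho z\,\zeta<\infty .
\]
Thus $\int_D\rho z\,\partial_1V\le0$, and $D$ is empty by \eqref{Vmon}.
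\end{proof}

\begin{Cor}\label{cor super}
Every solution of \eqref{P} satisfies $\partial_1\partial_2\log\rho\ge0$ and $\partial_1\partial_2\rho\ge0$ in $Q$.
\end{Cor}

\begin{proof}
Write $u=\log\rho=w-V$. By Proposition \ref{prop sym}, $\partial_1u\,\partial_2u>0$ in $Q$. Together with (V2), this gives
\[
-\Delta(\partial_1\partial_2w)=\partial_1\partial_2\rho=\rho\,\big(\partial_1\partial_2w-\partial_1\partial_2V+\partial_1u\,\partial_2u\big)\ge\rho\,\partial_1\partial_2w\quad\text{in }Q.
\]
The function $z=-\partial_1\partial_2w$ is bounded and vanishes on both axes. Lemma \ref{lem mp} with $D=Q\cap\{z>0\}$ shows that $\partial_1\partial_2w\ge0$ in $Q$. Both claims follow.
\end{proof}

\begin{Prop}\label{prop compact}
Let $\rho_n$ solve \eqref{P} with masses $M_n\to M\in(0,8\pi)$. Then a subsequence converges in $X$ to a solution of mass $M$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop sym}, both $w_n$ and $\rho_n$ attain their maximum at the origin. Suppose that $\rho_n(0)\to\infty$ along a subsequence. Put $\delta_n=\rho_n(0)^{-1/2}$ and $v_n(x)=\log\big(\rho_n(\delta_nx)/\rho_n(0)\big)$. Then
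\[
v_n\le v_n(0)=0,\qquad -\Delta v_n=e^{v_n}+\delta_n^2(\Delta V)(\delta_nx),\qquad\int e^{v_n}=M_n .
\]
By Harnack's inequality and elliptic estimates, a subsequence converges locally to a solution of $-\Delta v=e^v$ in $\R^2$ with $\int e^v\le M<8\pi$. This is impossible, because every solution with finite mass has mass $8\pi$ by the theorem of Chen and Li \cite{ChenLi}.

Hence $\rho_n\le\rho_n(0)e^{V(0)-V}\le Ce^{-V}$. It follows that the gradients $\nabla w_n$ are uniformly bounded, and a subsequence of $\rho_n$ converges in $X$ by the Arzel\`a--Ascoli theorem. We conclude by passing to the limit in $\rho_n=M_ne^{\G\rho_n-V}/\int e^{\G\rho_n-V}$.
\end{proof}

\section{The linearized problem}\label{sec lin}

Stereographic projection identifies $\Hs$ with $H^1(S^2)$, by \eqref{weighted} and the fact that a point has zero capacity. It preserves the Dirichlet integral, and it turns a positive $\rho\in X$ into a bounded weight on $S^2$. By Rellich's theorem, $\nu(\rho)$ is therefore positive and attained. We also have
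\[
\frac1{\nu(\rho)}=\sup\left\{\int\rho\phi^2-\frac{(\int\rho\phi)^2}{\int\rho}:\ \int|\nabla\phi|^2=1,\ \int\frac{\phi}{(1+|x|^2)^2}=0\right\}.
\]
The admissible functions are bounded in $L^2(S^2)$, so $\nu$ is continuous on the set of positive functions in $X$.

In the rest of this section $\rho$ is a solution of \eqref{P}. Our aim is the following result.

\begin{Prop}\label{prop key}
$\nu(\rho)\ne1$.
\end{Prop}

We first show that a minimizer at the value $1$ is orthogonal to $h$.

\begin{Lem}\label{lem poho}
Suppose that $\nu(\rho)=1$, and let $\phi$ be a minimizer in \eqref{nu}. Then $\phi$ is even in each variable and
\begin{equation}\label{linpoho}
\int\rho\phi h=0 .
\end{equation}
\end{Lem}

\begin{proof}
The minimizer solves $-\Delta\phi=\rho\phi$ weakly on $S^2$, so it is bounded, and it is smooth in $\R^2$. Its odd part with respect to $x_i$ is a bounded solution of the same equation which vanishes on $\{x_i=0\}$. Lemma \ref{lem mp}, applied to its positive and negative parts in $\{x_i>0\}$, shows that it is zero.

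Since $\int\rho\phi=0$, the harmonic function $\phi-\G(\rho\phi)$ is bounded, hence constant. Consequently,
\begin{align*}
\int\rho\phi\,x\cdot\nabla w+\int\rho\,x\cdot\nabla\phi
&=-\frac1{2\pi}\iint\frac{x\cdot(x-y)+y\cdot(y-x)}{|x-y|^2}\,\rho(x)\phi(x)\rho(y)\,dx\,dy\\
&=-\frac M{2\pi}\int\rho\phi=0 .
\end{align*}
On the other hand, the left-hand side equals
\[
\int x\cdot\nabla(\rho\phi)+\int\rho\phi h=-2\int\rho\phi+\int\rho\phi h=\int\rho\phi h . \qedhere
\]
\end{proof}

The next lemma gives a sign to such integrals. Since $0$ is the bottom of the essential spectrum of $-\Delta-\rho$, we first work on large squares.

\begin{Lem}\label{lem corr}
Suppose that $\nu(\rho)=1$. Then there is a minimizer $\phi$ in \eqref{nu} such that
\begin{equation}\label{corr}
\int_Q\rho\phi\,g\ge0
\end{equation}
for every nondecreasing $g\in C(\overline Q)$ of at most polynomial growth.
\end{Lem}

\begin{proof}
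\emph{Step 1. The inequality on a square.} For $R\ge1$ let
\[
\nu_R:=\min\left\{\int_{Q_R}|\nabla\psi|^2:\ \psi\in H^1(Q_R),\ \int_{Q_R}\rho\psi^2=1,\ \int_{Q_R}\rho\psi=0\right\}>0 .
\]
Consider $H_R=-\Delta-\nu_R\rho$ on $Q_R$ with Neumann boundary conditions. Its quadratic form is negative on constants and nonnegative on the hyperplane $\int_{Q_R}\rho\psi=0$, and the minimizers belong to its kernel. Hence its first eigenvalue is negative and its second eigenvalue is $0$.

By Corollary \ref{cor super}, Lemma \ref{lem second} applies with $c=\nu_R\rho$. Thus the positive first eigenfunction $\varphi_R$ is MTP$_2$ in the sense of \eqref{mtp}, and there is $\phi_R\in\ker H_R\setminus\{0\}$ such that $\phi_R/\varphi_R$ is nondecreasing. We normalize it by $\int_{Q_R}\rho\phi_R^2=1$. The equation $H_R\phi_R=0$ gives
\[
\int_{Q_R}\rho\phi_R=0,\qquad\int_{Q_R}|\nabla\phi_R|^2=\nu_R .
\]
By Corollary \ref{cor super} again, the density $\rho\varphi_R$ is MTP$_2$. The nondecreasing function $\phi_R/\varphi_R$ has mean zero with respect to this density. The FKG inequality, Lemma \ref{lem KR}(3), therefore yields
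\begin{equation}\label{corrR}
\int_{Q_R}\rho\phi_R\,g=\int_{Q_R}\frac{\phi_R}{\varphi_R}\,g\,\rho\varphi_R\ge0
\end{equation}
for every nondecreasing continuous $g$.

\emph{Step 2. The limit $R\to\infty$.} By Lemma \ref{lem poho}, a minimizer of \eqref{nu} is even, so its restriction to $Q$ has weighted mean zero and Rayleigh quotient $1$. Restricting it to $Q_R$ and subtracting its weighted mean there, we get $\limsup_{R\to\infty}\nu_R\le1$.

By \eqref{weighted}, the integrals $\int_{Q_R}(1+|x|)^{-4}\phi_R^2$ are bounded. Along a sequence $R\to\infty$, the functions $\phi_R$ thus converge to some $\phi$, weakly in $H^1(Q_r)$ and strongly in $L^2(Q_r)$ for every $r$. Since $\rho$ decays faster than any power, no weighted mass is lost at infinity. Hence
\[
\int_Q\rho\phi^2=1,\qquad\int_Q\rho\phi=0,\qquad\int_Q|\nabla\phi|^2\le1,
\]
and \eqref{corrR} passes to the limit whenever $g$ has polynomial growth. The even extension of $\phi$ is admissible in \eqref{nu} and has quotient at most $1$, so it is a minimizer.
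\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Suppose that $\nu(\rho)=1$ and let $\phi$ be given by Lemma \ref{lem corr}. Since $\rho$, $\phi$ and $h$ are even in each variable, \eqref{linpoho} gives $\int_Q\rho\phi h=0$.

Let $\eta\in C_c^\infty(Q)$. By (V3), both $h+\varepsilon\eta$ and $h-\varepsilon\eta$ are nondecreasing on $\overline Q$ if $\varepsilon>0$ is small. Inserting them in \eqref{corr}, we obtain $\int_Q\rho\phi\,\eta=0$. As $\eta$ is arbitrary, $\phi=0$, which is a contradiction.
\end{proof}

\section{Uniqueness}\label{sec uniq}

\subsection{The value at the origin determines the solution}

\begin{Prop}\label{prop center}
Let $w$ and $\tilde w$ solve \eqref{P}, possibly with different masses. If $w(0)=\tilde w(0)$, then $w\equiv\tilde w$.
\end{Prop}

\begin{proof}
Suppose that $d:=w-\tilde w\not\equiv0$. The function $d$ is even in each variable, $|d|\le C\log(2+|x|)$, and
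\[
-\Delta d=c\,d,\qquad c:=\int_0^1e^{tw+(1-t)\tilde w-V}\,dt .
\]
We have $c\le\rho$ where $d>0$, and $c\le\tilde\rho$ where $d<0$. We apply Lemma \ref{lem mp} to $|d|$, with $\rho$ or $\tilde\rho$ according to the sign. It shows that every connected component of $\{d\ne0\}$ meets both coordinate axes.

By the theorem of Hartman and Wintner \cite{HW}, $d(x)=P(x)+o(|x|^m)$ as $x\to0$, where $P$ is a nonzero homogeneous harmonic polynomial of degree $m\ge1$. Since $P$ changes sign, there are components $D_+$ of $\{d>0\}$ and $D_-$ of $\{d<0\}$ whose closures contain the origin.

Choose a path $\gamma_\pm$ in $D_\pm$ from the $x_1$-axis to the $x_2$-axis, and let $r_\pm$ be the maximum of $|x|$ on it. These paths avoid the origin. Fold $\gamma_\pm$ into $\overline Q$ by $x\mapsto(|x_1|,|x_2|)$ and then reflect it in the two axes. This produces a closed curve $\Gamma_\pm\subset\{|x|\le r_\pm\}$ which winds once around the origin, and $\pm d>0$ on $\Gamma_\pm$ because $d$ is even.

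The connected set $D_-$ does not meet $\Gamma_+$ and contains points arbitrarily close to the origin. It therefore lies in the component of $\R^2\setminus\Gamma_+$ containing the origin, which is a subset of $\{|x|<r_+\}$. Hence $r_-<r_+$. Exchanging the signs gives $r_+<r_-$, a contradiction.
\end{proof}

\subsection{A global curve of solutions}

\begin{Prop}\label{prop curve}
There is a smooth curve $(0,8\pi)\ni M\mapsto\rho_M\in X$ of solutions of \eqref{P} such that $\nu(\rho_M)>1$ for all $M$ and
\[
\lim_{M\to0}\rho_M(0)=0,\qquad\lim_{M\to8\pi}\rho_M(0)=\infty .
\]
\end{Prop}

\begin{proof}
By (V1) and Lemma \ref{lem potential}, the map
\[
\Phi:\R\times X\to X,\qquad\Phi(M,\sigma):=\sigma-\frac{e^{M\G\sigma-V}}{\int e^{M\G\sigma-V}},
\]
is smooth. For $M>0$, we have $\Phi(M,\sigma)=0$ if and only if $\rho=M\sigma$ solves \eqref{P}. At a zero of $\Phi$,
\[
D_\sigma\Phi(M,\sigma)f=f-M\sigma\Big(\G f-\int\sigma\,\G f\Big).
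\]
This is a compact perturbation of the identity, since $\sigma$ decays faster than any power. It is the identity if $M=0$.

We claim that it is invertible if $M>0$ and $\nu(\rho)>1$. Let $f$ be in its kernel and put $\phi=\G f-\int\sigma\G f$. Then $f=\rho\phi$ and $\int f=0$. By Lemma \ref{lem potential}, $\phi$ is bounded and $\nabla\phi=O(|x|^{-2})$. Integrating by parts in $-\Delta\phi=\rho\phi$, we get $\int|\nabla\phi|^2=\int\rho\phi^2$. So $\phi=0$ and $f=0$, which proves the claim.

The implicit function theorem gives a curve of zeros $\sigma_M$ starting from $\sigma_0=e^{-V}/\int e^{-V}$. For small $M>0$ we have $\nu(M\sigma_M)=\nu(\sigma_M)/M>1$. Let $[0,M_*)$ be the maximal interval to which this curve extends with $\nu(M\sigma_M)>1$ for $M>0$. By Lemma \ref{lem basic}, $M_*\le8\pi$.

Suppose that $M_*<8\pi$. By Proposition \ref{prop compact}, $\sigma_{M_n}\to\sigma_*$ in $X$ for some sequence $M_n\uparrow M_*$, and $\Phi(M_*,\sigma_*)=0$. By continuity $\nu(M_*\sigma_*)\ge1$, and Proposition \ref{prop key} makes this inequality strict. Near $(M_*,\sigma_*)$ the zeros of $\Phi$ therefore form a smooth curve on which $\nu>1$. It passes through $(M_n,\sigma_{M_n})$ for large $n$, so by local uniqueness it agrees with $\sigma_M$ on $[M_n,M_*)$. This contradicts maximality. Thus $M_*=8\pi$, and we set $\rho_M=M\sigma_M$.

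Clearly $\rho_M(0)\to0$ as $M\to0$. As $M\to8\pi$, \eqref{virial} gives $\int\rho_Mh\to0$. By (V3), $h$ has a positive lower bound outside each neighbourhood of the origin. So the whole mass concentrates at the origin, and $\rho_M(0)=\max\rho_M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm unique} and \ref{thm nondeg}]
Lemma \ref{lem basic} excludes $M\ge8\pi$, and Proposition \ref{prop curve} gives a solution $\rho_M$ for each $M\in(0,8\pi)$. Let $\rho$ be any solution of mass $M$. By the intermediate value theorem, $\rho(0)=\rho_{M'}(0)$ for some $M'\in(0,8\pi)$. Proposition \ref{prop center} gives $\rho=\rho_{M'}$, and hence $M'=M$. This proves uniqueness.

Proposition \ref{prop center} also shows that $M\mapsto\rho_M(0)$ is injective, which gives assertion (2). Assertion (1) is Proposition \ref{prop sym}. Finally, $\nu(\rho_M)>1$ by Proposition \ref{prop curve}. A solution $\phi\in\Hs$ of the linearized equation satisfies $\int|\nabla\phi|^2=\int\rho_M\phi^2$, because $C_c^\infty(\R^2)$ is dense in $H^1(S^2)$. If $\int\rho_M\phi=0$, it must therefore vanish.
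\end{proof}

\section{Long time behavior}\label{sec flow}

The compactness argument in this section follows \cite{BDP}. Theorem \ref{thm unique} identifies the limit.

\begin{proof}[Proof of Corollary \ref{cor flow}]
For densities of mass $M$ with finite entropy and second moment, the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that
\[
\frac12\int\rho\,\G\rho\le\frac M{8\pi}\int\rho\log\rho+C(M).
\]
We also have the elementary bound $\int\rho|\log\rho|\le\int\rho\log\rho+\varepsilon\int|x|^2\rho+C(\varepsilon,M)$ for every $\varepsilon>0$. Since $M<8\pi$, these inequalities and \eqref{diss} imply
\begin{equation}\label{bounds}
\sup_{t\ge0}\int\rho(t)\big(|\log\rho(t)|+|x|^2\big)<\infty,\qquad\int_0^\infty\mathcal I(\rho(t))\,dt<\infty .
\end{equation}

Let $t_n\to\infty$. Choose $s_n\in[t_n,t_n+1]$ such that $\rho_n:=\rho(s_n)$ satisfies $\sqrt{\rho_n}\in H^1$ and $\mathcal I(\rho_n)\to0$. The flux in \eqref{KS} has $L^1$ norm at most $(M\mathcal I)^{1/2}$. Hence, for $\eta\in C_c^\infty(\R^2)$,
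\begin{equation}\label{close}
\Big|\int\eta\,\big(\rho(t_n)-\rho_n\big)\Big|\le\|\nabla\eta\|_{L^\infty}\Big(M\int_{t_n}^{t_n+1}\mathcal I(\rho(t))\,dt\Big)^{1/2}\to0 .
\end{equation}

Next we bound $\nabla\sqrt{\rho_n}$. Since $\int\nabla\rho_n\cdot\nabla\G\rho_n=\int\rho_n^2$,
\[
4\int|\nabla\sqrt{\rho_n}|^2-2\int\rho_n^2\le\int\big|2\nabla\sqrt{\rho_n}-\sqrt{\rho_n}\,\nabla\G\rho_n\big|^2\le2\mathcal I(\rho_n)+2\int\rho_n|\nabla V|^2\le C .
\]
For $K>1$, the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ applied to $(\rho_n-K)^+$, together with \eqref{bounds}, gives
\[
\int\rho_n^2\le2KM+C\Big(\int_{\{\rho_n>K\}}|\nabla\rho_n|\Big)^2\le2KM+\frac C{\log K}\int|\nabla\sqrt{\rho_n}|^2 .
\]
Taking $K$ large, we find that $\sqrt{\rho_n}$ is bounded in $H^1$.

The second moments are bounded too. So along a subsequence $\rho_n\to\bar\rho$ in $L^q$ for all $1\le q<\infty$, and $\nabla\G\rho_n\to\nabla\G\bar\rho$ uniformly. Since $\mathcal I(\rho_n)\to0$, the limit satisfies
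\[
2\nabla\sqrt{\bar\rho}+\sqrt{\bar\rho}\,\nabla(V-\G\bar\rho)=0 .
\]
Thus $\bar\rho$ is a multiple of $e^{\G\bar\rho-V}$. It has mass $M$, and $\G\bar\rho$ is bounded above because $\bar\rho\in L^2$. Therefore $\bar\rho$ solves \eqref{P}, and $\bar\rho=\rho_M$ by Theorem \ref{thm unique}.

Since the sequence $t_n$ was arbitrary, \eqref{close} shows that $\rho(t)\to\rho_M$ in distributions. By \eqref{bounds} the family $\rho(t)$ is tight and uniformly integrable, so the convergence holds weakly in $L^1$.
\end{proof}

\appendix

\section{Preliminaries}

\subsection{Two elementary estimates}
The following properties of the logarithmic potential are standard.

\begin{Lem}\label{lem potential}
Let $f\in X$ and $m=\int f$. Then $|\G f|\le C\|f\|_X\log(2+|x|)$ and $|\nabla\G f|\le C\|f\|_X$. As $|x|\to\infty$,
\[
\G f(x)=-\frac m{2\pi}\log|x|+o(1),\qquad\nabla\G f(x)=-\frac m{2\pi}\frac x{|x|^2}+O(|x|^{-2}).
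\]
\end{Lem}

\begin{Lem}
There is a constant $C$ such that for all $R\ge1$ and $\psi\in H^1(Q_R)$,
\begin{equation}\label{weighted}
\int_{Q_R}\frac{\psi^2}{(1+|x|)^4}\le C\Big(\int_{Q_R}|\nabla\psi|^2+\int_{Q_1}\psi^2\Big).
\end{equation}
\end{Lem}

\begin{proof}
We may assume that $\psi$ is smooth. Let $|\omega|=1$, $r\ge1$, $r\omega\in Q_R$ and $\frac12<s<1$. By the Cauchy--Schwarz inequality,
\[
\psi(r\omega)^2\le2\psi(s\omega)^2+2\log(2r)\int_{1/2}^r|\nabla\psi(t\omega)|^2\,t\,dt .
\]
Average over $s$, multiply by $r(1+r)^{-4}$ and integrate in $r$ and $\omega$.
\end{proof}

\subsection{Total positivity}
Let $B$ be a product of compact intervals. A positive function $F\in C(B)$ is \emph{multivariate totally positive of order two} (MTP$_2$) if
\begin{equation}\label{mtp}
F(x\vee y)\,F(x\wedge y)\ge F(x)\,F(y)\quad\text{for all }x,y\in B .
\end{equation}
For a $C^2$ function of two variables this means $\partial_1\partial_2\log F\ge0$. Products of MTP$_2$ functions are MTP$_2$. We write $\langle g\rangle_F:=\int_BgF/\int_BF$.

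\begin{Lem}[{\cite[Sections 2--4]{KR}}]\label{lem KR}
\leavevmode
\begin{enumerate}
\item Integrating an MTP$_2$ function over some of its variables gives an MTP$_2$ function.
\item If $F_1,F_2\in C(B)$ are positive and $F_2(x\vee y)F_1(x\wedge y)\ge F_2(x)F_1(y)$ for all $x,y$, then $\langle g\rangle_{F_2}\ge\langle g\rangle_{F_1}$ for every nondecreasing $g\in C(B)$.
\item If $F$ is MTP$_2$ and $g_1,g_2\in C(B)$ are nondecreasing, then $\langle g_1g_2\rangle_F\ge\langle g_1\rangle_F\langle g_2\rangle_F$.
\end{enumerate}
\end{Lem}

We also use the theorem of Karlin and McGregor \cite{KM} for reflected Brownian motion: the Neumann heat kernel $k_t$ of an interval satisfies
\begin{equation}\label{KM}
k_t(a,b)\,k_t(a',b')\ge k_t(a,b')\,k_t(a',b)\quad\text{whenever }a\le a'\text{ and }b\le b' .
\end{equation}

\begin{Lem}\label{lem second}
Let $c\in C^2(\overline{Q_R})$ satisfy $\partial_1\partial_2c\ge0$, and let $H=-\Delta-c$ on $Q_R$ with Neumann boundary conditions. Then the positive first eigenfunction $\varphi$ is MTP$_2$, and there is a second eigenfunction $\phi$ such that $\phi/\varphi$ is nondecreasing.
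\end{Lem}

\begin{proof}
Consider the following property of a linear operator $T$ on $C(\overline{Q_R})$:
\begin{equation}\label{prop T}
F\text{ MTP}_2,\ g\text{ nondecreasing}\quad\Longrightarrow\quad TF\text{ MTP}_2,\ \ \frac{T(Fg)}{TF}\text{ nondecreasing}.
\end{equation}
It is preserved under composition, and multiplication by $e^{tc}$ has it for $t>0$.

The Neumann heat semigroup has it as well. By \eqref{KM}, the function
\[
K(x,y):=k_t(x_1,y_1)\,k_t(x_2,y_2)\,F(y)
\]
is MTP$_2$ in its four variables. Lemma \ref{lem KR}(1) gives the first conclusion in \eqref{prop T}. The second is Lemma \ref{lem KR}(2) for $F_1=K(x,\cdot)$ and $F_2=K(x',\cdot)$, where $x\le x'$ coordinatewise.

The Trotter product formula $e^{-tH}=\lim_{n\to\infty}(e^{t\Delta/n}e^{tc/n})^n$ holds strongly in $C(\overline{Q_R})$, and $e^{-tH}$ maps positive functions to positive functions. Hence $e^{-tH}$ satisfies \eqref{prop T}.

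Let $\mu_1<\mu_2$ be the first two eigenvalues of $H$. As $t\to\infty$, the functions $e^{\mu_1t}e^{-tH}1$ converge uniformly to a positive multiple of $\varphi$. So $\varphi$ is MTP$_2$.

Every $C^1$ function on $\overline{Q_R}$ is a difference of two nondecreasing ones. We can therefore choose a continuous nondecreasing $g$ such that $\varphi g$ has a nonzero projection $\phi$ on the second eigenspace. Adding a constant to $g$, we may assume that $\varphi g$ is orthogonal to $\varphi$. By \eqref{prop T} with $F=\varphi$, the functions
\[
\frac{e^{\mu_2t}e^{-tH}(\varphi g)}{\varphi}
\]
are nondecreasing, and they converge uniformly to $\phi/\varphi$ as $t\to\infty$.
\end{proof}

\end{document}
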